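\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}_2}

\begin{document}
\title[Hessian estimates via one-sided bounds in four directions]{Interior Hessian estimates and a Liouville theorem via one-sided bounds in four directions for non-uniformly elliptic equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study equations $F(D^2u)=0$ in two variables whose ellipticity may degenerate in an arbitrary way for large Hessians. No concavity, smoothness or rotational invariance of $F$ is required. For classical solutions whose second derivatives in four fixed directions are bounded below, we prove a scale-invariant interior $C^{2,\alpha}$ estimate. Its constants depend on the Hessian at the centre of the disc, but not on the size of the solution. It follows that such solutions are quadratic polynomials if they are entire, and that their Hessians form a normal family. The number four is optimal: for any three directions we give an explicit counterexample.
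\end{abstract}
\maketitle

\noindent{\bf AMS subject classification (2020):} 35J60 (primary), 35B45, 35B53, 30C62 (secondary)

\smallskip
\noindent{\bf Keywords:} fully nonlinear equation, non-uniform ellipticity, directional convexity, interior estimate, J\"orgens' theorem, quasiregular map

\section{Introduction}
\subsection{One-sided bounds on second derivatives and rigidity}
By a theorem of J\"orgens \cite{J}, every $C^2$ solution of
\begin{equation}\label{eq:MA}
\det D^2u=1
\end{equation}
on the whole plane is a quadratic polynomial. Calabi \cite{Ca} and Pogorelov \cite{Po} extended this to convex solutions in all dimensions. The striking feature of the result is that nothing is assumed about the growth of $u$. What replaces a growth condition is the one-sided bound on the second derivatives that is built into the equation.

Much work has gone into finding out for which other equations such a bound is enough. The special Lagrangian equation was treated in \cite{Fu,Yu}. For Hessian quotient equations, rigidity was obtained in \cite{BCGJ} under a quadratic growth condition. Semiconvex solutions of $\sigma_2(D^2u)=1$ were classified in \cite{SY}, and very recent contributions on $k$-Hessian and quotient equations include \cite{HJ,LS,ZZ}. All of these equations depend only on the eigenvalues of the Hessian, and the proofs exploit their particular algebraic form.

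In two dimensions there is also a theory that needs no algebraic structure. It goes back to Nirenberg \cite{Ni} and rests on quasiconformal mappings, see \cite{Go,Mo} for recent accounts. It gives $C^{2,\alpha}$ estimates and a Liouville theorem, provided that the equation is uniformly elliptic and the size of the solution is controlled. Neither hypothesis is available in the situation of J\"orgens' theorem.

A warning comes from the work of Mooney and Savin \cite{MS} on the equation $u_{11}u_{22}=1$. Its solutions are, up to sign, convex in the two coordinate directions, and yet there are non-quadratic entire solutions. Thus convexity in two directions is too little, while \eqref{eq:MA} provides convexity in all directions. The present paper locates the threshold between these cases, for all elliptic equations at once.

\subsection{Setting and main results}
We identify $\R^2$ with $\C$ and write $B_r=B_r(0)$. For a symmetric $2\times2$ matrix $M\in\Sym$ we put
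\[
t(M)=\tfrac12(M_{11}+M_{22}),\qquad w(M)=\tfrac12(M_{11}-M_{22})+iM_{12}.
\]
The eigenvalues of $M$ are $t(M)\pm|w(M)|$, and $|M|$ denotes the operator norm. We consider equations of the form
\begin{equation}\label{eq:main}
t(D^2u)=\tau\big(w(D^2u)\big),
\end{equation}
where $\tau:\C\to\R$ satisfies the following standing hypothesis:
\begin{equation}\label{eq:hyp}
\text{for each $T>0$, $\tau$ is Lipschitz on $\{|z|\le T\}$ with a constant $\kappa(T)<1$.}
\end{equation}
We allow $\kappa(T)\to1$ at any rate. Every locally uniformly elliptic equation $F(D^2u)=0$ can be written in this way, see Remark \ref{rem:F}. We set $\Sigma=\{M\in\Sym:t(M)=\tau(w(M))\}$ and $w_u=w(D^2u)$.

Given a finite set $E$ of pairwise non-parallel unit vectors and $K\ge0$, we are interested in solutions with
\begin{equation}\label{eq:semi}
\partial_e^2u\ge-K\quad\text{for all }e\in E.
\end{equation}
This is weaker than semiconvexity, since the smaller eigenvalue of $D^2u$ need not be bounded below. In particular, the Legendre--Lewy transform is not available. Examples that enforce \eqref{eq:semi} with $K=0$ are
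\begin{equation}\label{eq:examples}
\prod_{e\in E}\partial_e^2u=1\qquad\text{and}\qquad\min_{e\in E'}\big(\partial_e^2u\;\partial_{ie}^2u\big)=1,
\end{equation}
with positive factors and $|E|\ge2$, where $E=E'\cup iE'$ in the second equation. The first one generalises the equation of \cite{MS}. The second one is the directional discretisation of \eqref{eq:MA} that underlies wide stencil schemes \cite{Ob}.

The discussion above leads to three questions, for which we have found no answer in the literature:
\begin{itemize}
\item Does \eqref{eq:semi} with finitely many directions force entire solutions of an arbitrary equation \eqref{eq:main} to be quadratic?
\item If so, how many directions are needed?
\item Is there a local form of this statement, that is, an interior estimate that involves no bound on $u$, in the spirit of Heinz's curvature estimate for minimal graphs \cite{He}?
\end{itemize}
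We show that the first and third question have a positive answer, and that the answer to the second one is four.

The paper is organised as follows. Section 2 collects algebraic consequences of \eqref{eq:hyp} and \eqref{eq:semi} and the facts on quasiregular maps that we need. In Section 3 we subtract a quadratic solution from $u$ and study the components of the set where the difference lies above a plane. The central observation is Proposition \ref{prop:two}: with four directions, at most two such components can be high. On the other hand, a point where the Hessian of the difference vanishes produces three components. In Section 4 we play these two facts against each other and obtain the interior estimate (Theorem \ref{thm:estimate}). The Liouville theorem (Theorem \ref{thm:Liouville}) and a compactness result (Corollary \ref{cor:compact}) follow in Section 5. Section 6 contains the counterexample for three directions (Theorem \ref{thm:three}).

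Our method is strictly two-dimensional and concerns classical solutions and their limits. We make no claim about general viscosity solutions.

\section{Preliminaries and basic results}
Since directions can be discarded, we assume in Sections 2 to 5 that $|E|=4$. We keep $\tau$, $E$ and $K$ fixed, and all constants may depend on them.

\begin{definition}
A function $u\in C^2(D)$ on a domain $D\subset\R^2$ is called \emph{admissible} if it satisfies \eqref{eq:main} and \eqref{eq:semi} in $D$.
\end{definition}

Admissibility is preserved by translations, by adding affine functions and by the scaling $u\mapsto R^{-2}u(R\,\cdot)$.

\begin{remark}\label{rem:F}
Let $F:\Sym\to\R$ have a zero and be locally uniformly elliptic. This means that on each bounded set there are $0<\lambda\le\Lambda$ with $\lambda|P|\le F(M+P)-F(M)\le\Lambda|P|$ for $P\ge0$. By monotonicity, $F$ vanishes exactly once on each line $M+\R I$, and $\{F=0\}$ is the graph of a $1$-Lipschitz function $\tau$. For two zeros in a bounded set, the eigenvalues of their difference have opposite signs, and the ratio of their moduli lies in $[\lambda/\Lambda,\Lambda/\lambda]$. This is \eqref{eq:hyp}. Conversely, $t-\tau\circ w$ is locally uniformly elliptic if \eqref{eq:hyp} holds.
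\end{remark}

A quadratic form is determined by its values on $E$. Hence there is $c_E>0$ such that
\begin{equation}\label{eq:cE}
\max_{e\in E}|\langle Me,e\rangle|\ge c_E|M|,\qquad M\in\Sym.
\end{equation}

\begin{lemma}\label{lem:algebra}
For every $T>0$ there are $c,\theta\in(0,1)$ and $K_T\ge1$ with the following property. Let $A,M\in\Sigma$ satisfy $|w(A)|\le T$ and $\langle Me,e\rangle\ge-K$ for $e\in E$. Then $N=M-A$ obeys
\begin{gather}
|w(N)|\le|N|\le2|w(N)|,\qquad-\det N\ge c\min\{|N|,|N|^2\},\label{eq:det}\\
\lambda_{\max}(N)\ge2\theta|N|,\qquad\langle Ne,e\rangle\ge-K_T\quad(e\in E).\label{eq:top}
\end{gather}
\end{lemma}

\begin{proof}
Let $z=w(N)$ and $\kappa=\kappa(T+1)$. Following the segment from $w(A)$ to $w(M)$, we find
\[
|t(N)|\le|z|-(1-\kappa)\min\{|z|,1\}.
\]
Thus $|z|\le|N|\le2|z|$. Moreover, the eigenvalues of $N$ have opposite signs and modulus at least $c\min\{|N|,1\}$, where $c=(1-\kappa)/2$. This proves \eqref{eq:det}.

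The second part of \eqref{eq:top} holds with $K_T=K+|\tau(0)|+2T+1$. If $c_E|N|>K_T$, then the maximum in \eqref{eq:cE} for $N$ is attained at a positive value, so that $\lambda_{\max}(N)\ge c_E|N|$. Otherwise $\lambda_{\max}(N)\ge c\min\{|N|,1\}\ge c\min\{1,c_E/K_T\}|N|$.
\end{proof}

We call a continuous map $f\in W^{1,2}_{\rm loc}(D,\C)$ \emph{anti-quasiregular} if on each compact subset of $D$ one has $|f_z|\le\kappa|f_{\bar z}|$ a.e.\ with some $\kappa<1$. We use the following standard facts, see \cite[Chapters 3 and 5]{AIM}.
\begin{itemize}
\item[(Q1)] On relatively compact subdomains, $\bar f$ is a quasiconformal homeomorphism followed by a holomorphic function. Hence a non-constant $f$ is open and discrete and has negative local degree. In particular, $f(V)$ lies in the convex hull of $f(\partial V)$ for open $V\Subset D$.
\item[(Q2)] The Jacobian satisfies $J_f\le0$ and $|Df|^2\le\frac{1+\kappa}{1-\kappa}|J_f|$, and the area formula holds.
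\item[(Q3)] If $|f|\le S$ on $B_r$ and one $\kappa$ works on all of $B_r$, then $|f(x)-f(0)|\le CS(|x|/r)^\alpha$, where $C$ and $\alpha>0$ depend only on $\kappa$. The class of maps with a given $\kappa$ is closed under locally uniform convergence.
\end{itemize}
A \emph{branch point} of $f$ is a point at which $f$ is not locally injective. For $A\in\Sigma$ we write $Q_A(x)=\frac12\langle Ax,x\rangle$. Part (i) of the next lemma is classical in spirit, cf.\ \cite{Ni} and, for the difference quotient argument, \cite{Sv}.

\begin{lemma}\label{lem:qr}
Let $u\in C^2(D)$ solve \eqref{eq:main}, let $A\in\Sigma$ and $G=\nabla(u-Q_A)$.
\begin{itemize}
\item[(i)] The maps $G$ and $w_u$ are anti-quasiregular. For $w_u$ the constant $\kappa(T)$ works on the set $\{|w_u|<T\}$.
\item[(ii)] If $w_u$ is not constant and $D^2u(x_0)=A$, then $x_0$ is a branch point of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
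(i) We have
\begin{equation}\label{eq:Gz}
G_z=\tau(w_u)-\tau(w(A)),\qquad G_{\bar z}=w_u-w(A),
\end{equation}
which gives the claim for $G$. Let $\zeta\in C_c^\infty(D)$ and $g=u(\cdot+h)-u$ with $h$ small. By \eqref{eq:hyp}, $|D^2g|^2\le-C\det D^2g$ on the support of $\zeta$. Since the determinant is a divergence,
\[
\int\zeta^2|D^2g|^2\le C\int|\zeta||\nabla\zeta||\nabla g||D^2g|.
\]
As $|\nabla g|\le C|h|$, it follows that $D^2u\in W^{1,2}_{\rm loc}$. Now $w=w_u=2u_{\bar z\bar z}$ and $t=t(D^2u)=2u_{z\bar z}$ satisfy $w_z=t_{\bar z}$. Therefore, a.e.\ on $\{|w|<T\}$,
\[
2|w_z|=|\nabla t|\le\kappa(T)\big(|w_z|+|w_{\bar z}|\big),
\]
and so $|w_z|\le\kappa(T)|w_{\bar z}|$.

(ii) By (Q1), for small $r$ the function $G_{\bar z}=w_u-w(A)$ has no zero on $\partial B_r(x_0)$ and has winding number at most $-1$ there. The curve $\gamma(s)=G(x_0+re^{is})$ satisfies
\[
\gamma'(s)=ir\big(G_ze^{is}-G_{\bar z}e^{-is}\big),
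\]
and $|G_z|<|G_{\bar z}|$ on the circle by \eqref{eq:Gz}. Hence $\gamma'$ does not vanish and has winding number at most $-2$. By the theorem of turning tangents, $\gamma$ is not a simple curve.
\end{proof}

We close this section with a weak form of Montel's theorem. Note that no bound on the distortion is needed where $w_u$ is large.

\begin{lemma}\label{lem:omit}
For every $T>0$ there are $\varepsilon,\alpha,C>0$ such that the following holds. Let $u\in C^2(B_1)$ solve \eqref{eq:main}, and assume that $|w_u(0)|\le T$ and $|w_u-z_0|\ge1$ on $B_1$ for some $|z_0|\le3$. Then
\[
|w_u(x)-w_u(0)|\le C|x|^\alpha,\qquad|x|\le\varepsilon.
\]
\end{lemma}

\begin{proof}
Write $w=w_u$, $\varrho=|w-z_0|$ and $S=T+5$. Away from $z_0$, the one-form
\[
\beta=(S-|z-z_0|)_+^2\,d\arg(z-z_0)
\]
is of class $C^1$, and $d\beta$ is $-2(S-|z-z_0|)_+|z-z_0|^{-1}$ times the area form. Let $\zeta\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. Stokes' theorem and mollification give $\int\zeta^2w^*d\beta=-\int d(\zeta^2)\wedge w^*\beta$. Since $J_w$ has one sign,
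\[
\int\zeta^2(S-\varrho)_+\varrho^{-1}|J_w|\le\int|\zeta||\nabla\zeta|(S-\varrho)_+^2\varrho^{-1}|Dw|.
\]
Only the set $\{1\le\varrho<S\}$ contributes. Lemma \ref{lem:qr}, (Q2) and the Cauchy--Schwarz inequality thus yield
\[
\int_{B_{1/2}\cap\{\varrho\le S-1\}}|Dw|^2\le C(T).
\]

Suppose that $\varrho(y)\ge S-1$ with $|y|<\frac12$. We have $\varrho(0)\le S-2$, and $\varrho$ satisfies the maximum and the minimum principle. Hence $\varrho$ takes all values in $[S-2,S-1]$ on each circle $\partial B_r$ with $|y|<r<\frac12$. It follows that
\[
\int_{\partial B_r\cap\{\varrho\le S-1\}}|Dw|^2\ge\frac1{2\pi r}
\]
for almost all such $r$. Integration in $r$ shows that $|y|\ge2\varepsilon$ for some $\varepsilon=\varepsilon(T)\in(0,\frac14)$. So $|w|\le T+7$ on $B_{2\varepsilon}$, and (Q3) applies.
\end{proof}

\section{Counting caps}
In this section $u$ is admissible on an open disc $D$ centred at $0$. We fix $T>0$ and $A\in\Sigma$ with $|w(A)|\le T$, and put $v=u-Q_A$. The constants $\theta$ and $K_T$ are those of Lemma \ref{lem:algebra}.

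\begin{definition}
A \emph{cap} is a connected component $\Omega$ of a set $\{x\in D:v(x)>\ell(x)\}$ with $\ell$ affine. We call $\nabla\ell$ its \emph{slope}, and we set
\[
\varphi_\Omega=(v-\ell)\mathbf 1_\Omega,\qquad h_\Omega(r)=\max_{\overline{B_r}}\varphi_\Omega.
\]
\end{definition}

Since $\det D^2v\le0$, the functions $v-\ell$ satisfy the maximum and the minimum principle. Indeed, adding $\varepsilon|x|^2$ excludes interior maxima, and subtracting it excludes interior minima. In particular, no cap is relatively compact in $D$.

We first record two ways in which a cap is forced to grow. The first will bound the number of disjoint caps, much as in the work of Li and Wang \cite{LW} on minimal graphs. The second is Caffarelli's non-degeneracy argument from the obstacle problem \cite{C}.

\begin{lemma}\label{lem:growth}
Let $\Omega$ be a cap with slope $p$.
\begin{itemize}
\item[(i)] There is $C_1=C_1(T)\ge1$ such that, whenever $\overline{B_{2r}}\subset D$,
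\[
h_\Omega(r)\le C_1\frac{|\Omega\cap B_{2r}|}{|B_{2r}|}\,h_\Omega(2r).
\]
\item[(ii)] Let $y\in\Omega$, $\overline{B_r(y)}\subset D$ and $\Lambda>0$. Then either $\varphi_\Omega\ge\Lambda r^2/2$ somewhere on $\partial B_r(y)$, or there is $x\in B_r(y)$ with
\[
|D^2v(x)|\le\frac{\Lambda}{2\theta}\qquad\text{and}\qquad|\nabla v(x)-p|\le\Lambda r.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The operator $\mathcal P=\lambda_{\max}+\theta\lambda_{\min}$ is uniformly elliptic, and $\mathcal P(D^2v)\ge0$ by \eqref{eq:top}. The function $\varphi_\Omega$ is continuous and attains its minimum at each point outside $\Omega$. It is therefore a viscosity solution of $\mathcal P(D^2\varphi_\Omega)\ge0$ in $D$. The local maximum principle \cite[Theorem 4.8(2)]{CC} gives
\[
\sup_{B_r}\varphi_\Omega\le\frac{C_1}{|B_{2r}|}\int_{B_{2r}}\varphi_\Omega
\]
with $C_1$ depending only on $\theta$.

(ii) The function $\varphi_\Omega-\frac\Lambda2|\cdot-y|^2$ has a positive maximum over $\overline{B_r(y)}$, attained at some $x\in\Omega$. If $|x-y|=r$, the first alternative holds. Otherwise $\nabla v(x)-p=\Lambda(x-y)$ and $D^2v(x)\le\Lambda I$, and we conclude by \eqref{eq:top}.
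\end{proof}

The next lemma is a version of Rad\'o's classical argument on the level sets of saddle surfaces.

\begin{lemma}\label{lem:saddles}
Suppose that $\nabla v=p$ and $D^2v\ne0$ at $n\ge1$ distinct points $x_1,\dots,x_n$, and let $\varepsilon>0$. Then there are $n+1$ pairwise disjoint caps with slope in $B_\varepsilon(p)$, each of which meets one of the discs $B_\varepsilon(x_i)$.
\end{lemma}

\begin{proof}
By \eqref{eq:det} and the inverse function theorem, the equation $\nabla v=q$ has solutions $x_i(q)$ near $x_i$ for $q$ near $p$. The critical values $c_i(q)=v(x_i(q))-\langle q,x_i(q)\rangle$ have the distinct gradients $-x_i(q)$. We can therefore choose $q$ close to $p$ such that, after relabelling, $c_1<\dots<c_n$. Write $g=v-\langle q,\cdot\rangle$ and $x_i=x_i(q)$.

Near $x_i$ we have $g>c_i$ along one eigenline of $D^2v(x_i)$ and $g<c_i$ along the other, except at $x_i$ itself. The two halves of the first line start in different components of $\{g>c_i\}$. Otherwise there would be a Jordan curve in $\{g\ge c_i\}$ that encloses the beginning of one half of the second line, which contradicts the minimum principle. We thus have two caps of level $c_i$ with $x_i$ on their boundary.

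We start with the two caps at $x_1$ and treat $x_2,\dots,x_n$ in turn. If $x_i$ lies in a member of the current family, we replace this member by the two caps at $x_i$, which it contains. If not, the two caps at $x_i$ are disjoint from all members, because these have lower levels, and we add them. In both cases the family remains disjoint and gains at least one element.
\end{proof}

We now come to the only place where it matters that $E$ has four rather than three elements.

\begin{proposition}\label{prop:two}
There is $L=L(E)\ge2$ such that, if $\overline{B_{LR}}\subset D$, there are no three pairwise disjoint caps with
\begin{equation}\label{eq:high}
h_\Omega(R)>2K_TL^2R^2.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Quadrilaterals in an octagon.} Label the eight points $\pm e$, $e\in E$, by $0,\dots,7$ in cyclic order, so that $i$ and $i+4$ are antipodal. We call the convex hull of four of them \emph{transversal} if it uses one point from each antipodal pair. We claim that no three transversal quadrilaterals have pairwise disjoint interiors.

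If a transversal quadrilateral does not contain the origin in its interior, then its vertices lie in a closed half circle and are therefore consecutive. We then call it an \emph{ear}. An ear has three sides in common with the octagon, and two ears that share such a side overlap. Hence three quadrilaterals with disjoint interiors must consist of two ears and one quadrilateral $P$ with the origin in its interior.

We may assume that the first ear has the vertices $0,1,2,3$, with middle vertices $1$ and $2$. The middle vertices of the second ear are then $\{4,5\}$, $\{5,6\}$ or $\{6,7\}$. In each case one of the antipodal pairs $\{1,5\}$, $\{2,6\}$ consists of middle vertices. So some vertex of $P$ is a middle vertex of an ear. Near this vertex the ear coincides with the octagon. The segment from the vertex to the origin therefore contains interior points of both $P$ and the ear, and the claim follows.

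There are only finitely many triples. Hence we can choose $L\ge2$ such that, in each triple, two quadrilaterals still intersect after every vertex of every quadrilateral has been moved by at most $2/L$.

\emph{Step 2: Segments in a high cap.} Let $\Omega$ satisfy \eqref{eq:high}, let $\ell$ be its affine function, and choose $y\in\overline{B_R}$ with $\varphi_\Omega(y)=h_\Omega(R)$. For $e\in E$ the function
\[
s\mapsto(v-\ell)(y+se)+\tfrac12K_Ts^2
\]
is convex by \eqref{eq:top}. After replacing $e$ by $-e$ if necessary, it is non-decreasing for $s\ge0$. The ray $y+se$, $s\ge0$, reaches $\partial B_{LR}$ at a point $q_e$ with $s\le2LR$. By \eqref{eq:high}, $v-\ell$ is positive on $[y,q_e]$, so this segment lies in $\Omega$. Moreover, $|q_e/(LR)-e|\le2/L$.

Suppose that three disjoint caps satisfy \eqref{eq:high}. By Step 1, for two of them the convex hulls of their points $q_e$ intersect. Then a pair of points $q_e$ of the first cap separates a pair of the second on the circle. These pairs are joined by disjoint paths in $\overline{B_{LR}}$, which is impossible.
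\end{proof}

\section{Interior estimate}
We can now prove our main result.

\begin{theorem}\label{thm:estimate}
Let $\tau$ satisfy \eqref{eq:hyp}, let $E$ consist of four pairwise non-parallel unit vectors, and let $K\ge0$ and $T>0$. There are constants $\eta,\alpha\in(0,1)$ and $C>0$, depending only on $\tau$, $E$, $K$ and $T$, with the following property. If $u\in C^2(B_R)$ satisfies \eqref{eq:main} and \eqref{eq:semi}, and $|D^2u(0)|\le T$, then
\begin{equation}\label{eq:estimate}
|D^2u(x)-D^2u(0)|\le C\Big(\frac{|x|}{R}\Big)^\alpha,\qquad|x|\le\eta R.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Delta_0=B_1(0)$ and $\Delta_1=B_1(3)$. We show that there is $\eta_0>0$ such that, for every admissible $u$ on $B_1$, the set $w_u(B_{\eta_0})$ misses $\Delta_0$ or $\Delta_1$. The theorem then follows from Lemma \ref{lem:omit} by scaling. Assume for contradiction that no such $\eta_0$ exists.

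\emph{Step 1: Rescaling.} We follow the idea of Zalcman's lemma \cite{Za}. For admissible $u$ on $B_1$, let $\rho_u(x)$ be the largest $r\le1-|x|$ such that $w_u(B_r(x))$ misses one of the two discs. This function is positive and $1$-Lipschitz. By assumption, there are admissible $u_j$ with $\rho_{u_j}(0)\to0$.

Let $x_j$ maximise $(\frac12-|x|)/\rho_{u_j}(x)$ over $\overline{B_{1/2}}$. The maximal value $m_j$ tends to infinity. With $s_j=\rho_{u_j}(x_j)/2$ we have $\rho_{u_j}\ge s_j$ on $B_{m_js_j}(x_j)$, while the image of $B_{3s_j}(x_j)$ meets both discs. We rescale by $s_j$, translate, and subtract a linear function. This gives admissible functions, again called $u_j$, on discs $B_{R_j}$ with $R_j\to\infty$, such that $w_j=w_{u_j}$ has the following properties:
\begin{itemize}
\item[(a)] the image of each unit disc in $B_{R_j}$ misses $\Delta_0$ or $\Delta_1$;
\item[(b)] $\nabla u_j(0)=0$, $w_j(0)\in\Delta_0$, and $w_j(B_6)$ meets $\Delta_1$.
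\end{itemize}

By (a) and Lemma \ref{lem:omit}, the $w_j$ are locally equicontinuous as maps into the Riemann sphere. A subsequence converges locally uniformly to a continuous map $W:\C\to\C\cup\{\infty\}$. By (b), $W$ is not constant and $|W(0)|\le1$.

On the open set $O=\{W\ne\infty\}$ the map $W$ is anti-quasiregular by (Q3). It is not constant on any component of $O$, since such a component would be closed in $\C$. As the local degree of $W$ is non-zero, we obtain:
\begin{equation}\label{eq:Hurwitz}
\text{for each $x\in O$ there are $y_j\to x$ with $w_j(y_j)=W(x)$ for large $j$.}
\end{equation}

The Hessians $D^2u_j$ converge locally uniformly on $O$. Passing to a further subsequence, we may assume that on each component of $O$ the gradients $\nabla u_j$ either converge or tend to infinity, locally uniformly. Let $U$ be the union of the components of the first kind. Then $0\in U$, and
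\begin{equation}\label{eq:U}
\text{if $y_j\to x$ and $w_j(y_j)$, $\nabla u_j(y_j)$ are bounded, then $x\in U$.}
\end{equation}
The same holds along subsequences.

In Steps 2 and 3 we fix $S>0$ and $A\in\Sigma$ with $|w(A)|\le S$. We put $v_j=u_j-Q_A$ and $G_j=\nabla v_j$, and we use the constants of Sections 2 and 3 with $S$ in place of $T$. Let $n=n(S)$ be an integer with $n\ge8C_1+2$.

\emph{Step 2: The gradients have bounded multiplicity.} We claim that, for $\rho,\delta>0$ and all sufficiently large $j$, the map $G_j$ takes no value at $n$ distinct points of
\[
\{x\in B_\rho:|D^2v_j(x)|>\delta\}.
\]
By equicontinuity and \eqref{eq:det}, there is $r\in(0,1)$, independent of $j$, such that $|D^2v_j|>\delta/4$ on $B_{2r}(x)$ for each $x$ in this set.

Suppose that some value is taken $n$ times. Lemma \ref{lem:saddles} provides $n+1$ disjoint caps, each containing a point $y$ within distance $r$ of one of the $n$ points. We apply Lemma \ref{lem:growth}(ii) on $B_r(y)$ with $\Lambda=\theta\delta/2$. The second alternative is excluded, so each cap satisfies
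\[
h_\Omega(\rho_0)\ge a:=\theta\delta r^2/4,\qquad\text{where }\rho_0=\rho+2.
\]

Choose an integer $m\ge1$ with $2^ma>2K_SL^2\rho_0^2$, put $R=2^m\rho_0$, and assume that $R_j>LR$. Define
\[
d_\Omega=\frac1m\sum_{i=1}^m\frac{|\Omega\cap B_{2^i\rho_0}|}{|B_{2^i\rho_0}|}.
\]
By disjointness, these numbers add up to at most $1$. Hence at least three caps have $d_\Omega\le1/(8C_1)$. For these, Lemma \ref{lem:growth}(i) and the inequality of arithmetic and geometric means give
\[
h_\Omega(R)\ge(C_1d_\Omega)^{-m}a\ge8^ma>2K_SL^2R^2.
\]
This contradicts Proposition \ref{prop:two}.

\emph{Step 3: The limit of the Hessians has bounded multiplicity.} We claim that $W$ takes the value $w(A)$ at fewer than $n$ points of $U$.

Suppose not. By \eqref{eq:Hurwitz} and Lemma \ref{lem:qr}(ii), there are $r_0,b\ge1$ such that, for large $j$, the map $G_j$ has $n$ branch points in $B_{r_0}$ at which $|G_j|<b$. Since $W$ is not constant near $0$, there is also $\sigma\in(0,1)$ with $\operatorname{diam}G_j(B_1)\ge\sigma$ for large $j$.

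For $r_1>r_0$ and $\delta>0$ we set
\begin{align*}
X_j&=\{x\in B_{r_1}:|G_j(x)|<b+1,\ |D^2v_j(x)|>\delta\},\\
f_j(r)&=\int_{\partial B_r\cap X_j}\min\{|D^2v_j|,|D^2v_j|^2\}.
\end{align*}
By \eqref{eq:det}, Step 2 and the area formula, we have for large $j$
\[
\int_{r_0}^{r_1}f_j(r)\,dr\le c^{-1}n\pi(b+1)^2=:C_2.
\]
Hence there is $r\in(r_0,r_1)$, depending on $j$, with $rf_j(r)\le C_2/\log(r_1/r_0)$. The part of the curve $G_j(\partial B_r)$ that lies in $B_{b+1}$ has length at most
\[
f_j(r)+\sqrt{2\pi rf_j(r)}+2\pi r_1\delta.
\]
We choose first $r_1$ large and then $\delta$ small, both independently of $j$, so that this is less than $\sigma$.

If the curve met $\overline{B_b}$, it would stay in $B_{b+1}$ and have diameter less than $\sigma$. By (Q1), this contradicts $\operatorname{diam}G_j(B_1)\ge\sigma$. Thus $|G_j|>b$ on $\partial B_r$.

Each component of $B_r\cap\{|G_j|<b\}$ is simply connected by the maximum principle, and is mapped properly onto $B_b$. By (Q1), on such a component $G_j$ is topologically a finite Blaschke product. If its degree is $d$, it has at most $d-1$ branch points. Consequently, all but finitely many $p\in B_b$ have more than $n$ preimages in $B_r$.

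Finally, the image of $B_{r_1}\cap\{|D^2v_j|\le\delta\}$ under $G_j$ has area at most $\pi r_1^2\delta^2<|B_b|$. So some $p$ has more than $n$ preimages in $B_r$ at which $|D^2v_j|>\delta$. This contradicts Step 2.

\emph{Step 4: The Hessians are large far out.} We claim that for every $S>1$ the set
\[
Y_S=\{x\in U:|W(x)|<S\}
\]
is bounded. By Step 3 and (Q2), $\int_{Y_{S+1}}|DW|^2<\infty$. Hence there are radii $r_i\to\infty$ such that $W$ is locally absolutely continuous on $\partial B_{r_i}\cap U$ and
\[
l_i:=\int_{\partial B_{r_i}\cap Y_{S+1}}|DW|\to0.
\]

Suppose that $l_i<\frac12$ and that $\partial B_{r_i}$ meets $Y_S$. On the maximal arc of $\partial B_{r_i}\cap Y_{S+1}$ through such a point we have $|W|\le S+\frac12$. An endpoint of the arc would lie in the same component of $O$, and hence in $Y_{S+1}$. So the arc is the whole circle, and $W$ has oscillation at most $l_i$ on it. Applying (Q1) to $w_j$ and letting $j\to\infty$, we find $\operatorname{diam}W(B_{r_i})\le l_i$. Since $W$ is not constant, this can happen for only finitely many $i$.

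It follows that each component $V$ of $Y_S$ is bounded. Its closure lies in $U$, and $|W|=S$ on $\partial V$. Being open and proper, the map $W:V\to B_S$ is onto. By Step 3 there are only finitely many components, which proves the claim.

\emph{Step 5: Three high caps.} Let $A\in\Sigma$ be given by $w(A)=W(0)$, and let $v_j=u_j-Q_A$. We use the constants $\theta$ and $K_1$ that belong to the bound $|w(A)|\le1$. Put
\[
\Lambda=37K_1L^2,\qquad S=\frac\Lambda{2\theta}+2,
\]
and choose $R\ge1$ with $Y_S\subset B_R$.

By \eqref{eq:Hurwitz} and Lemma \ref{lem:qr}(ii), $\nabla v_j$ has a branch point that tends to $0$. Both $\nabla v_j$ and $w_j$ are discrete maps. Hence, arbitrarily close to the branch point, there are two distinct points at which $\nabla v_j$ has the same value and $D^2v_j\ne0$. Lemma \ref{lem:saddles} yields three disjoint caps that meet $B_1$ and whose slopes are bounded independently of $j$.

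As caps are not relatively compact, each of the three contains a point $y$ with $|y|=2R$. We apply Lemma \ref{lem:growth}(ii) on $B_R(y)$. If the second alternative occurred for infinitely many $j$, we would obtain points $y_j$ with
\[
R\le|y_j|\le3R,\qquad|w_j(y_j)|\le S-1,\qquad\sup_j|\nabla u_j(y_j)|<\infty.
\]
By \eqref{eq:U}, they would accumulate at a point of $Y_S\setminus B_R=\emptyset$. For large $j$, all three caps therefore satisfy
\[
h_\Omega(3R)\ge\tfrac12\Lambda R^2>2K_1L^2(3R)^2.
\]
This contradicts Proposition \ref{prop:two} and finishes the proof.
\end{proof}

\begin{remark}
(i) If $\tau$ is smooth, then \eqref{eq:estimate} and the Schauder estimates give $|D^3u(0)|\le C/R$, again with $C=C(\tau,E,K,T)$.

(ii) Replacing $u$ by $-u$ and $\tau(z)$ by $-\tau(-z)$, we see that upper bounds in four directions serve equally well.
\end{remark}

\section{Liouville theorem and compactness}
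The constants in \eqref{eq:estimate} do not depend on $R$. Letting $R\to\infty$, we therefore obtain the following result.

\begin{theorem}\label{thm:Liouville}
Let $\tau$ satisfy \eqref{eq:hyp} and let $u\in C^2(\R^2)$ solve \eqref{eq:main}. If $\partial_e^2u$ is bounded below for four pairwise non-parallel vectors $e$, then $u$ is a polynomial of degree at most two.
\end{theorem}

This covers both equations in \eqref{eq:examples} as soon as they involve four directions. For the first one, the solution set meets each line $M+\R I$ once and has a positive definite normal, so that $\tau$ is smooth with $|\nabla\tau|<1$. For the second one,
\[
\tau(z)=\max_{e\in E'}\sqrt{1+(\operatorname{Re}(z\bar e^2))^2}.
\]

On bounded domains, Theorem \ref{thm:estimate} says that the Hessians of admissible functions form a normal family. This gives partial regularity of their limits.

\begin{corollary}\label{cor:compact}
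Let $(u_j)$ be a sequence of admissible functions on a domain $D$. Then a subsequence of $(D^2u_j)$ converges locally uniformly to a continuous map $H$ from $D$ into the one-point compactification $\Sigma\cup\{\infty\}$.

If in addition $u_j\to u$ locally uniformly, then the relatively closed set $Z=\{H=\infty\}$ has measure zero. On $D\setminus Z$ the function $u$ is a classical solution of \eqref{eq:main} with $D^2u=H$.
\end{corollary}

\begin{proof}
Estimate \eqref{eq:estimate}, used for all $T$, gives local equicontinuity, so the first assertion follows from the Arzel\`a--Ascoli theorem. By \eqref{eq:semi} and \eqref{eq:cE},
\[
c_E|D^2u_j|\le\sum_{e\in E}\big(\partial_e^2u_j+2K\big).
\]
If $u_j$ converges locally uniformly, testing with a cut-off function shows that $D^2u_j$ is bounded in $L^1_{\rm loc}(D)$. Fatou's lemma gives $|Z|=0$. Outside $Z$ the convergence takes place in $C^2_{\rm loc}$.
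\end{proof}

\section{Optimality of the number of directions}
Step 1 in the proof of Proposition \ref{prop:two} fails for three directions, because a hexagon does contain three ears with disjoint interiors. We now show that Theorems \ref{thm:estimate} and \ref{thm:Liouville} fail as well.

\begin{theorem}\label{thm:three}
Let $e_1,e_2,e_3$ be pairwise non-parallel. There exist a real analytic $\tau:\C\to\R$ with $|\nabla\tau|<1$ and a real analytic, non-polynomial solution $u$ of \eqref{eq:main} on $\R^2$ such that $\partial_{e_i}^2u>0$ for $i=1,2,3$.
\end{theorem}

\begin{proof}
By Remark \ref{rem:F}, our class of equations is invariant under linear changes of variables. We may thus assume that the $e_i$ are the third roots of unity. Let
\[
u(z)=\operatorname{Re}z^3+s^3,\qquad s=\sqrt{1+|z|^2}.
\]
A direct computation gives
\[
t:=t(D^2u)=3s+\frac{3|z|^2}{2s},\qquad w:=w_u=6\bar z+\frac{3z^2}{2s}.
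\]
In particular,
\[
u_{11}=t+\operatorname{Re}w=\frac{3(s+\operatorname{Re}z)^2}{s}>0.
\]
Since $u$ is invariant under rotation by $2\pi/3$, the same holds in all three directions.

It remains to construct $\tau$. Write $z=re^{i\phi}$, $\sigma=r/s\in[0,1)$ and $\omega=e^{3i\phi}$. Then $t_\phi=0$ and
\[
t_r=\tfrac32\sigma(4-\sigma^2),\qquad w_r=\tfrac32e^{-i\phi}\big(4+\sigma(2-\sigma^2)\omega\big),\qquad\tfrac1rw_\phi=-3ie^{-i\phi}(2-\sigma\omega).
\]
Put $P=4-\sigma^2$ and $Q=\sigma|2-\sigma\omega|$. The Jacobian of $w$ is
\[
J_w=\operatorname{Im}\big(\overline{w_r}\,\tfrac1rw_\phi\big)=-\tfrac94\big(16-4\sigma^2+2\sigma^4-4\sigma^3\cos3\phi\big)=-\tfrac94(P^2+Q^2)<0.
\]
Moreover, $|w|\ge\frac92|z|$. So $w$ is a proper local diffeomorphism of the plane, and hence a real analytic diffeomorphism.

We define $\tau=t\circ w^{-1}$, so that $u$ solves \eqref{eq:main}. Since $t$ is radial,
\[
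|\nabla\tau|\circ w=\frac{t_r\,|w_\phi|/r}{|J_w|}=\frac{2PQ}{P^2+Q^2}.
\]
These formulas extend to $z=0$ by continuity. Finally, $Q\le\sigma(2+\sigma)<(2-\sigma)(2+\sigma)=P$, and therefore $|\nabla\tau|<1$ everywhere. In particular, \eqref{eq:hyp} holds.
\end{proof}

\end{document}
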